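\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\Cay{\mathrm{Cay}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Inn{\mathrm{Inn}}
\newcommand\Alt{\mathrm{Alt}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\SL{\mathrm{SL}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\PSU{\mathrm{PSU}}
\newcommand\AGL{\mathrm{AGL}}
\newcommand\Cy{\mathrm{C}}
\newcommand\Di{\mathrm{D}}
\newcommand\Fr{\mathrm{F}}
\newcommand\Ot{\mathbf{O}^2}
\newcommand\N{\mathbf{N}}
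\newcommand\C{\mathbf{C}}
\newcommand\F{\mathbb{F}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\ov{\overline}
\newcommand\eps{\varepsilon}

\numberwithin{equation}{section}

\title{\textbf{Automorphism groups of cubic Cayley graphs of finite groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Cayley graph $\Cay(G,S)$ is a graphical regular representation (GRR) if right translations are its only automorphisms. A necessary condition is that no nontrivial automorphism of $G$ preserves $S$, and it is an old problem to decide when this suffices. We prove a structure theorem for the automorphism group $A$ of a finite connected cubic graph in terms of an arbitrary vertex-transitive subgroup $G$. If $A$ is neither arc-transitive nor regular, then a canonical normal subgroup $R$ of $G$ is normal in $A$, and $A/R$ is an extension of a $2$-group by a dihedral group, unless $R$ maps onto the Frobenius group of order $21$ or onto $\Alt(2^m-1)$ for some $m\geq3$. Every one of these exceptions occurs. Outside them, we obtain an exact criterion for a cubic Cayley graph that is not arc-transitive to be a GRR. We also show that all connected cubic Cayley graphs of $G$ are normal if $G$ has no subgroup of index two and no quotient $\Alt(47)$ or $\Alt(2^m-1)$ with $m\geq3$. Finally, we complete the classification of the non-abelian simple groups having a non-normal connected cubic Cayley graph: they are $\Alt(47)$ and $\Alt(2^m-1)$ with $m\geq4$.
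\end{abstract}

\section{Introduction}

All groups and graphs in this paper are finite. Given a group $G$ and an inverse-closed subset $S$ of $G\setminus\{1\}$, the \emph{Cayley graph} $\Gamma=\Cay(G,S)$ has the elements of $G$ as its vertices and the pairs $\{g,sg\}$, with $g\in G$ and $s\in S$, as its edges. It is connected exactly when $S$ generates $G$. We identify $G$ with the group of right translations, which is a regular subgroup of $\Aut(\Gamma)$. The graph is called \emph{normal} if $G$ is normal in $\Aut(\Gamma)$, and a \emph{graphical regular representation} (\emph{GRR}) if $G=\Aut(\Gamma)$. Writing $\Aut(G,S)$ for the stabilizer of $S$ in $\Aut(G)$, we have by \cite{Godsil1981}
\begin{equation}\label{eq:norm}
\N_{\Aut(\Gamma)}(G)=G\rtimes\Aut(G,S).
\end{equation}

The groups admitting a GRR have long been known \cite{Godsil1978}. Much less is known once the valency is prescribed, even for valency three. By \eqref{eq:norm}, a GRR satisfies $\Aut(G,S)=1$, a condition that can be checked inside $G$. The difficulty is to control the automorphisms that do not normalize $G$. This leads to the following problem, whose last sentence is the cubic case of \cite[Question 1.1]{Xia2023}; see also \cite[Problem A]{Fang2002}.

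\begin{problem}\label{prob}
Describe the automorphism group of a connected cubic Cayley graph $\Cay(G,S)$. When is this graph normal? When does $\Aut(G,S)=1$ imply that it is a GRR?
\end{problem}

The arc-transitive case is well understood. There the order of a vertex stabilizer divides $48$ by Tutte's theorem \cite{Tutte1947,Tutte1959}, and Li and Lu \cite{Li2009} determined all examples in which $G$ is core-free in $\Aut(\Gamma)$. Among non-abelian simple groups, only $\Alt(47)$ has non-normal connected arc-transitive cubic Cayley graphs, and these have automorphism group $\Alt(48)$ \cite{Xu2005,Xu2007}. See \cite{Deng2026} for direct powers of simple groups.

Without arc-transitivity the vertex stabilizers can be arbitrarily large, and the known results concern special groups or special connection sets. Godsil \cite{Godsil1983} treated the sets $\{x,x^{-1},y\}$ with $x$ of odd prime order, in groups with no proper subgroup of small index. For simple $G$, Fang, Li, Wang and Xu \cite{Fang2002} and Zhang and Fang \cite{Zhang2010} reduced the normality question to the groups $\Alt(2^m-1)$ with $m\geq3$ and to certain families of groups of Lie type in characteristic two. Chen, Xia and Zhou \cite{Chen2018} constructed a connected cubic Cayley graph of $\Alt(2^m-1)$ with automorphism group $\Alt(2^m)$ for each $m\geq4$. Spiga \cite{Spiga2018} proved that $\Aut(G,S)=1$ suffices for further simple groups, but infinite families of classical groups remained open. For this reason the existence of cubic GRRs of those groups was established through special connection sets and counting arguments, by Xia \cite{Xia2020} in large rank and by Xia, Zheng and Zhou \cite{XZZ} in small rank.

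In this paper we treat Problem~\ref{prob} for arbitrary finite groups and arbitrary cubic connection sets. For a group $X$, let $\Ot(X)$ be the smallest normal subgroup whose quotient is a $2$-group. A \emph{dihedral group} means any group generated by two elements of order at most $2$. We call a group \emph{exceptional} if it is isomorphic to the Frobenius group $\Fr_{21}$ of order $21$ or to $\Alt(2^m-1)$ for some $m\geq3$. Our main result does not require $G$ to be regular.

\begin{theorem}\label{T1}
Let $\Gamma$ be a connected cubic graph such that $A=\Aut(\Gamma)$ is vertex-transitive but neither arc-transitive nor regular, and let $A^+$ be the subgroup of $A$ generated by all vertex stabilizers. Let $G$ be any vertex-transitive subgroup of $A$, and put $R=\Ot(G\cap A^+)$. If $R$ has no exceptional quotient, then
\[
R=\Ot(A^+).
\]
In particular, $R$ is normal in $A$, and $A/R$ is an extension of a $2$-group by a dihedral group.
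\end{theorem}

For a Cayley graph, $R$ can be read off from the connection set. Write $S=\{s,t,u\}$ with $s$ an involution, and let $G(s)$ be the normal closure of $tu^{-1}$ in $G$. Then $G/G(s)$ is dihedral, and $G\cap A^+=G(s)$ for one of the at most three choices of $s$ (Lemma~\ref{lem:plus}).

Theorem~\ref{T1} identifies the obstruction to being a GRR. A \emph{twist} of $\Cay(G,S)$ at $s$ is a permutation $\alpha$ of $G$ such that $1^\alpha=1$, $(sg)^\alpha=sg^\alpha$ for all $g\in G$, and on each coset $C$ of $G(s)$ one of the following holds:
\begin{align*}
&(tg)^\alpha=tg^\alpha\ \text{ and }\ (ug)^\alpha=ug^\alpha\quad\text{for all }g\in C;\\
&(tg)^\alpha=ug^\alpha\ \text{ and }\ (ug)^\alpha=tg^\alpha\quad\text{for all }g\in C.
\end{align*}
A twist is an automorphism of the graph. If $S$ generates $G$, it is determined by the set of cosets on which the second alternative holds, a subset of the dihedral group $G/G(s)$. When this subset is everything, the twist is an element of $\Aut(G,S)$.

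\begin{theorem}\label{T2}
Let $\Gamma=\Cay(G,S)$ be a connected cubic Cayley graph that is not arc-transitive.
\begin{itemize}
\item[\rm(a)] Suppose that, for each involution $s\in S$, the group $\Ot(G(s))$ has no exceptional quotient. Then $\Gamma$ is a GRR if and only if it has no nontrivial twist.
\item[\rm(b)] Suppose that $G$ has no quotient $\Di_{2p}$ with $p$ an odd prime, and that $\Ot(G)$ has no exceptional quotient. Then $\Gamma$ is a GRR if and only if $\Aut(G,S)=1$.
\end{itemize}
\end{theorem}

\begin{remark}
These lists of excluded quotients cannot be shortened. In Section~\ref{sec:ex} we show that Theorems~\ref{T1} and~\ref{T2} become false if any one exceptional group is allowed, and that Theorem~\ref{T2}(b) becomes false if any one $\Di_{2p}$ is allowed.
\end{remark}

If $G$ has no subgroup of index two, we obtain the full automorphism group, with no assumption on arc-transitivity.

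\begin{theorem}\label{T3}
Let $G$ be a group with no subgroup of index two and no quotient isomorphic to $\Alt(47)$ or to $\Alt(2^m-1)$ with $m\geq3$. Then every connected cubic Cayley graph $\Cay(G,S)$ is normal, that is,
\[
\Aut(\Cay(G,S))=G\rtimes\Aut(G,S).
\]
\end{theorem}

This covers, for instance, all perfect groups without the stated quotients, such as $\SL_n(\ZZ/k\ZZ)$ with $n\geq3$. For simple groups we can also deal with the excluded cases, and so complete the classification studied in \cite{Chen2018,Fang2002,Xu2005,Xu2007,Zhang2010}.

\begin{theorem}\label{T4}
A non-abelian simple group $G$ has a non-normal connected cubic Cayley graph if and only if $G\cong\Alt(n-1)$, where $n=48$ or $n=2^m$ with $m\geq4$. Every such graph $\Gamma=\Cay(G,S)$ satisfies $\Aut(\Gamma)\cong\Alt(n)\rtimes\Aut(G,S)$ and $|\Aut(G,S)|\leq2$.
\end{theorem}

The existence of the graphs in Theorem~\ref{T4} is due to \cite{Chen2018,Xu2005,Xu2007}. What is new is that no other simple group occurs, and the form of the automorphism group. None of these statements about normality extends to valency four (Example~\ref{ex:four}).

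Theorem~\ref{T3} turns the existence of a cubic GRR into a question about generators. Leemans and Liebeck \cite[Theorem 1.1]{Leemans2017} proved that every non-abelian simple group $T$ other than $\Alt(7)$, $\PSL_2(q)$, $\PSL_3(q)$ and $\PSU_3(q)$ has generators $x,y$, with $y$ an involution, such that no automorphism of $T$ inverts $x$ and fixes $y$. The existence of cubic GRRs of the classical groups considered in \cite{Xia2020,XZZ} therefore follows without any counting. The same argument gives an exact answer for direct powers.

\begin{corollary}\label{C1}
Let $T$ be a non-abelian simple group not isomorphic to $\PSL_2(q)$, $\PSL_3(q)$, $\PSU_3(q)$, $\Alt(47)$ or $\Alt(2^m-1)$. Let $d$ be the number of $\Aut(T)$-orbits on generating pairs $(x,y)$ of $T$ with $y$ an involution, and let $k\geq1$. Then $T^k$ has a cubic GRR whose connection set contains exactly one involution if and only if $k<d$.
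\end{corollary}

Section~\ref{sec:pre} describes the vertex stabilizers and outlines the method. Section~\ref{sec:prim} contains the central step, Proposition~\ref{prop:prim}. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{sec:arb}, and the remaining results in Section~\ref{sec:simple}. The examples are in Section~\ref{sec:ex}. The proofs depend on the classification of finite simple groups through the results that we quote.

\section{Preliminaries and method}\label{sec:pre}

Groups act on the right. The subgroup $\Ot(X)$ is generated by the elements of odd order in $X$. Hence a homomorphism of $X$ onto $Y$ maps $\Ot(X)$ onto $\Ot(Y)$, and $\Ot(N)=\Ot(X)$ whenever $N$ is normal of $2$-power index in $X$. A nontrivial dihedral group has a subgroup of index two, and a dihedral group that is not a $2$-group has a quotient $\Di_{2p}$ with $p$ an odd prime.

In this section and the next we assume the following.

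\begin{hypothesis}\label{hyp}
The graph $\Gamma$ is connected and cubic, and $A=\Aut(\Gamma)$ is vertex-transitive but neither arc-transitive nor regular. We fix a vertex $v$, and write $X^+=X\cap A^+$ for $X\leq A$.
\end{hypothesis}

Suppose that $Y\leq A$ is normalized by a vertex-transitive subgroup and that $Y_v\neq1$. Then $Y_v$ acts nontrivially on the neighbours of $v$. For otherwise the same would hold at every vertex, adjacent vertices would have equal stabilizers in $Y$, and connectedness would give $Y_v=1$.

In particular, for every vertex $w$, the group $A_w$ fixes one neighbour $w'$ of $w$ and interchanges the other two. We call $w'$ the \emph{mate} of $w$ and the other two the \emph{side neighbours} of $w$. Comparing orders gives $A_w=A_{w'}$, so $(w')'=w$. Thus both relations are symmetric, and both are preserved by $A$. For $Y$ as in the previous paragraph, $Y_v$ interchanges the side neighbours of $v$.

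\begin{lemma}\label{lem:orbits}
Let $X\leq A$ be vertex-transitive, and let $Y$ be a normal subgroup of $X$ such that the two side neighbours of $v$ lie in one $Y$-orbit. (This holds if $Y_v\neq1$.) Then $A^+$ stabilizes every $Y$-orbit, and so $X^+\leq X_vY$.
\end{lemma}

\begin{proof}
As $Y$ is normal in $X$, the assumption on $v$ holds at every vertex. So if two vertices lie in one $Y$-orbit, then their mates lie in one $Y$-orbit, and so do all their side neighbours. Let $\alpha\in A$ fix a vertex. The set of vertices $w$ with $w^\alpha\in w^Y$ is then nonempty and closed under taking neighbours, so it contains every vertex. Such elements $\alpha$ generate $A^+$. Finally, each element of $X^+$ maps $v$ into $v^Y$ and hence lies in $X_vY$.
\end{proof}

\begin{lemma}\label{lem:xy}
Let $X\leq A$ be vertex-transitive with $X_v\neq1$, and let $w$ be a side neighbour of $v$. Then $X=\langle X_v,x,y\rangle$, where $x$ interchanges $v$ and $v'$, and $y$ interchanges $v$ and $w$. Moreover, $x$ normalizes $X_v$, and $y$ normalizes the subgroup $X_v\cap X_w$, which has index two in $X_v$.
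\end{lemma}

\begin{proof}
The group $X$ is transitive on the ordered pairs of mates and on the ordered pairs of side neighbours, so $x$ and $y$ exist. The orbit of $v$ under $\langle X_v,x,y\rangle$ contains all neighbours of $v$, so this subgroup is transitive and equals $X$. The last sentence follows from $X_v=X_{v'}$ and the action of $X_v$ on the side neighbours.
\end{proof}

\begin{lemma}\label{lem:plus}
Let $X\leq A$ be vertex-transitive.
\begin{itemize}
\item[\rm(a)] $X/X^+\cong A/A^+$, and this group is dihedral.
\item[\rm(b)] If $X_v\neq1$, then $X^+$ is generated by the vertex stabilizers in $X$.
\item[\rm(c)] If $\Gamma=\Cay(G,S)$ and $s$ is the mate of the vertex $1$, then $s$ is an involution and $G^+=G(s)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $A=A_vX=A^+X$. By Lemma~\ref{lem:xy} for $A$, the group $A/A^+$ is generated by the images of $x$ and $y$, and $x^2,y^2\in A_v\leq A^+$.

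(b) The subgroup $Y$ generated by these stabilizers lies in $X^+$, and Lemma~\ref{lem:orbits} gives $X^+\leq X_vY=Y$.

(c) The mate of $g$ is $sg$ for all $g\in G$, so $s^2=1$. Write $S=\{s,t,u\}$. The side neighbours $t,u$ of $1$ lie in one $G(s)$-orbit, so $G^+\leq G(s)$ by Lemma~\ref{lem:orbits}. Conversely, choose $\alpha\in A_1$ with $t^\alpha=u$. Then the product $t\alpha u^{-1}$ in $A$ fixes $1$. Since $A^+$ is normal and contains both $\alpha$ and $t\alpha u^{-1}$, it contains $tu^{-1}$. Hence $G(s)\leq G^+$.
\end{proof}

The next lemma is of a type going back to Tutte \cite{Tutte1947}, Sims \cite{Sims1967} and Glauberman \cite{Glauberman1969}; compare Djokovi\'c \cite{Djokovic1980}. We include a proof, since we need the statement about $M^+$ as well.

\begin{lemma}\label{lem:shift}
Let $M\leq A$ be vertex-transitive with $M_v\neq1$. Then $|M_v|=2^n$ for some $n$, and there are $g\in M$ and an involution $a\in M$ such that the elements $a_i=g^{-i}ag^i$ satisfy
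\[
M_v=\langle a_0,\dots,a_{n-1}\rangle\quad\text{and}\quad M^+=\langle a_i:i\in\ZZ\rangle.
\]
\end{lemma}

\begin{proof}
Call $z$ a \emph{successor} of $w$, and $w$ a \emph{predecessor} of $z$, if $z$ is a side neighbour of $w'$. Each vertex $w$ has two successors, which are interchanged by $M_w=M_{w'}$. It also has two predecessors, namely the mates of its side neighbours. We use the following fact.
\begin{itemize}
\item[$(*)$] If a nonempty set $U$ of vertices is closed under successors, then every vertex lies in $U$ or in $U'=\{w':w\in U\}$.
\end{itemize}
Indeed, counting the pairs (vertex, successor) inside $U$ shows that $U$ is also closed under predecessors. For $w\in U$, all neighbours of $w'$ therefore lie in $U$, and all neighbours of $w$ lie in $U'$. So $(*)$ follows from connectedness.

By a \emph{route} of length $j$ we mean a sequence of $j+1$ vertices, each after the first being a successor of the previous one. Choose $g\in M$ such that $v^g$ is a successor of $v$, and put $v_i=v^{g^i}$ for $i\in\ZZ$. Let $Q_j$ be the pointwise stabilizer in $M$ of the route $(v_0,\dots,v_j)$. Then $|Q_j:Q_{j+1}|\leq2$. Let $n$ be the least integer with $Q_n=Q_{n+1}$. We have $n\geq1$ and $|Q_0:Q_n|=2^n$, so $M$ is transitive on the routes of length $n$. Since $Q_n$ fixes both successors of $v_n$, an element of $M$ that fixes any route of length $n$ also fixes both successors of its last vertex. Consequently $Q_n$ fixes every vertex that can be reached from $v_n$ by a route, and also the mates of these vertices. By $(*)$, $Q_n=1$. Thus $|M_v|=2^n$, and only the identity fixes a route of length $n$.

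The pointwise stabilizer of $(v_{1-n},\dots,v_0)$ is conjugate to $Q_{n-1}$, so it is generated by an involution $a$. Then $a_i$ fixes $v_{i+1-n},\dots,v_i$, and therefore moves $v_{i-n}$. In particular $a_0,\dots,a_{n-1}\in M_v$. For $1\leq j\leq n-1$, the vertex $v_{j-n}$ is fixed by $a_0,\dots,a_{j-1}$ and moved by $a_j$. Hence $\langle a_0,\dots,a_{n-1}\rangle$ has order at least $2^n$, and it equals $M_v$.

Let $N=\langle a_i:i\in\ZZ\rangle$. Each $a_i$ fixes a vertex, so $N\leq M^+$. The orbit $U$ of $v$ under $N\langle g\rangle$ contains both successors of $v$, and so is closed under successors. As $N$ is normal in $N\langle g\rangle$ and contains $M_v$, it contains $M_w=M_{w'}$ for all $w\in U$. By $(*)$ and Lemma~\ref{lem:plus}(b), $N=M^+$.
\end{proof}

We also quote a consequence of Djokovi\'c's description of the stabilizers \cite{Djokovic1980}. It is stated in this form in \cite[Section 2.6]{Barbieri2026}.

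\begin{lemma}\label{lem:exp}
The $2$-group $A_v$ has exponent at most $4$.
\end{lemma}

Our method is to join $G$ to $A$ by a chain of subgroups, each maximal in the next, and to show that $\Ot(X^+)$ does not change as $X$ moves along the chain. Each step gives a primitive permutation group of $2$-power degree. Passing to such a primitive action is a standard device; see \cite{Fang2002,FPW2002,Spiga2018}. It is the affine case that left groups of Lie type in characteristic two undecided in earlier work. We settle that case for all groups at once, by observing that the dimension of the module involved is at most the number $n$ of generators in Lemma~\ref{lem:shift}.

\section{Primitive groups}\label{sec:prim}

This section is devoted to the following proposition, which describes one step of the chain.

\begin{prop}\label{prop:prim}
Assume Hypothesis~\ref{hyp}. Let $H<M$ be vertex-transitive subgroups of $A$ with $H$ maximal in $M$. Let $K$ be the core of $H$ in $M$, and write $\ov{X}=XK/K$ for $X\leq M$. Then one of the following holds.
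\begin{itemize}
\item[\rm(a)] $H^+$ is normal in $M$, the group $M^+/H^+$ is an elementary abelian $2$-group, and $\ov{H}$ is dihedral.
\item[\rm(b)] The socle of $\ov{M}$ is $T^k$ for some $k\geq1$, and
\[
\Ot(\ov{M^+})=T^k,\qquad\Ot(\ov{H^+})=E^k,
\]
where $(T,E)$ is $(\PSL_2(7),\Fr_{21})$ or $(\Alt(2^m),\Alt(2^m-1))$ with $m\geq3$, and $E$ is a point stabilizer in the action of $T$ of degree $8$ or $2^m$, respectively.
\end{itemize}
\end{prop}

We keep this notation for the rest of the section. Since $H$ is transitive, $M=HM_v$ and $M_v\neq1$. Let $n$, $g$ and $a_i$ be as in Lemma~\ref{lem:shift}. The group $\ov{M}$ is primitive on the set $\Omega$ of right cosets of $H$, with point stabilizer $\ov{H}$. Its subgroup $\ov{M_v}$ is transitive, so
\begin{equation}\label{eq:deg}
|\Omega|=2^d\quad\text{with}\quad1\leq d\leq n.
\end{equation}

The O'Nan--Scott theorem \cite[Chapter 4]{Dixon1996} and Guralnick's classification of the subgroups of prime power index in simple groups \cite{Guralnick1983} give two possibilities for a primitive group $\ov{M}$ of degree $2^d$.
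\begin{itemize}
\item[(I)] $\ov{M}=V\rtimes\ov{H}$, where $V\cong\F_2^d$ is a faithful irreducible $\ov{H}$-module.
\item[(II)] $\Omega=\Delta^k$ with $k\geq1$, $|\Delta|=2^m$ and $m\geq3$, and $T^k\leq\ov{M}\leq L\wr\Sym(k)$ in product action. Here $T^k$ is the unique minimal normal subgroup of $\ov{M}$, and $(T,L)$ is $(\Alt(2^m),\Sym(2^m))$, or $(\PSL_2(p),\PGL_2(p))$ with $p=2^m-1$ prime, acting naturally on $\Delta$.
\end{itemize}

\subsection{A lemma on modules}

\begin{lemma}\label{lem:module}
If $V$ is an $\F_2M$-module with $1\leq\dim V\leq n$, then $\C_V(M^+)\neq0$.
\end{lemma}

\begin{proof}
Put $V_0=V$ and $V_j=\C_V(\langle a_0,\dots,a_{j-1}\rangle)$ for $1\leq j\leq n$. Then $V_0\supseteq V_1\supseteq\dots\supseteq V_n$. Also $V_n=\C_V(M_v)\neq0$, because $M_v$ is a $2$-group. These $n+1$ subspaces have dimensions in $\{1,\dots,n\}$, so $V_j=V_{j+1}$ for some $j\leq n-1$. Thus $V_j$ is centralized by $a_0,\dots,a_j$, and so
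\[
V_j\subseteq\C_V(\langle a_1,\dots,a_j\rangle)=V_j^{\,g}.
\]
Comparing dimensions, $V_j$ is $g$-invariant. Being centralized by $a_0$, it is then centralized by every $a_i$ with $i\in\ZZ$. These elements generate $M^+$.
\end{proof}

\subsection{Affine groups}

Suppose that (I) holds. Then $V$ is an irreducible $\F_2M$-module, of dimension at most $n$ by \eqref{eq:deg}. By Lemma~\ref{lem:module} the submodule $\C_V(M^+)$ is nonzero, so it is $V$. Hence $\ov{M^+}\leq\C_{\ov{M}}(V)=V$. Since $\ov{M^+}$ contains the transitive group $\ov{M_v}$, we get $\ov{M^+}=V$.

It follows that $\ov{H^+}\leq\ov{H}\cap V=1$. So $H^+=K\cap M^+$, which is normal in $M$, and $M^+/H^+\cong V$. Finally, $\ov{H}\cong\ov{M}/V$ is a quotient of $M/M^+$ and is therefore dihedral by Lemma~\ref{lem:plus}(a). Thus part (a) of Proposition~\ref{prop:prim} holds.

\subsection{Groups with non-abelian socle}

Suppose now that (II) holds.

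\begin{lemma}\label{lem:top}
The group $\ov{M^+}$ contains $T^k$, and $\ov{M^+}/T^k$ is a $2$-group.
\end{lemma}

\begin{proof}
The normal subgroup $\ov{M^+}$ of $\ov{M}$ is transitive on $\Omega$, so it contains the unique minimal normal subgroup $T^k$. Let $B$ be the preimage of $T^k$ in $M$. Then $M/B$ embeds in $\Cy_2\wr\Sym(k)$, whose Sylow $2$-subgroups have order at most $2^{2k-1}$. On the other hand $|M_v|\geq|\Omega|\geq2^{3k}$. Hence $B_v\neq1$, and Lemma~\ref{lem:orbits} gives $M^+\leq M_vB$. As $M_v$ is a $2$-group, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:seven}
If $T=\PSL_2(p)$, then $p=7$.
\end{lemma}

\begin{proof}
Let $P=\ov{M_v}$. As a subgroup of $L\wr\Sym(k)$, it also acts on $\{1,\dots,k\}\times\Delta$. Let $I$ be the $P$-orbit of the first coordinate, let $P_1$ be the stabilizer of that coordinate, and let $\Delta_1$ be an orbit of $P_1$ on $\Delta$. The $P$-orbit containing $\{1\}\times\Delta_1$ has the form $\bigcup_{i\in I}\{i\}\times\Delta_i$ with each $\Delta_i$ nonempty. The set
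\[
\{(\delta_1,\dots,\delta_k)\in\Omega:\delta_i\in\Delta_i\text{ for all }i\in I\}
\]
is nonempty and $P$-invariant, so it equals $\Omega$. Hence $\Delta_1=\Delta$.

Thus $P_1$ induces on $\Delta$ a $2$-subgroup of $\PGL_2(p)$ of order at least $p+1$. The Sylow $2$-subgroups of $\PGL_2(p)$ are dihedral of order $2(p+1)$, so $P_1$ has an element of order at least $(p+1)/2$. By Lemma~\ref{lem:exp}, $p\leq7$. Since $p=2^m-1$ with $m\geq3$, we have $p=7$.
\end{proof}

We can now finish the proof of Proposition~\ref{prop:prim}. Lemma~\ref{lem:top} gives $\Ot(\ov{M^+})=T^k$. Since $K\leq H$, we have $\ov{H^+}=\ov{H}\cap\ov{M^+}$. By Lemma~\ref{lem:top} again, this group contains $\ov{H}\cap T^k$ as a normal subgroup of $2$-power index. Now $\ov{H}\cap T^k\cong E^k$, where $E$ is a point stabilizer of $T$ on $\Delta$. By Lemma~\ref{lem:seven}, $E$ is $\Fr_{21}$ or $\Alt(2^m-1)$. In both cases $\Ot(E)=E$, so $\Ot(\ov{H^+})=E^k$, and part (b) holds. \qed

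\section{Arbitrary groups}\label{sec:arb}

\subsection{The structure theorem}

\begin{proof}[Proof of Theorem~\ref{T1}]
Hypothesis~\ref{hyp} holds. Choose a chain $G=X_0<X_1<\dots<X_r=A$ in which each term is maximal in the next. We show by induction that $\Ot(X_i^+)=R$ for all $i$. For $i=0$ this is the definition of $R$.

Suppose that it holds for some $i<r$, and apply Proposition~\ref{prop:prim} with $H=X_i$ and $M=X_{i+1}$. In case (b), the group $R=\Ot(H^+)$ maps onto $\Ot(\ov{H^+})=E^k$, and hence onto the exceptional group $E$. This is excluded. So case (a) holds, $H^+$ is normal of $2$-power index in $M^+$, and $\Ot(M^+)=\Ot(H^+)=R$.

Therefore $R=\Ot(A^+)$. This subgroup is characteristic in $A^+$ and so normal in $A$. The group $A^+/R$ is a $2$-group, and $A/A^+$ is dihedral by Lemma~\ref{lem:plus}(a).
\end{proof}

\subsection{Cayley graphs}

Let $\Gamma=\Cay(G,S)$ satisfy Hypothesis~\ref{hyp}, and write $S=\{s,t,u\}$ with $s$ the mate of $1$. For $\beta\in A$ and $g\in G$ we have
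\[
(sg)^\beta=sg^\beta\quad\text{and}\quad\{tg,ug\}^\beta=\{tg^\beta,ug^\beta\}.
\]
Define the \emph{pattern} $\eps_\beta\colon G\to\F_2$ by letting $\eps_\beta(g)=0$ if $(tg)^\beta=tg^\beta$, and $\eps_\beta(g)=1$ otherwise. Then
\begin{equation}\label{eq:cocycle}
\eps_{\beta\gamma}(g)=\eps_\beta(g)+\eps_\gamma(g^\beta)\quad\text{for }\beta,\gamma\in A.
\end{equation}
Since $S$ generates $G$, the pattern $\eps_\beta$ vanishes exactly when $\beta$ commutes with all left translations, that is, when $\beta\in G$. By \eqref{eq:cocycle}, $\eps_\beta=\eps_\gamma$ if and only if $\beta^{-1}\gamma\in G$. For $\alpha\in A$ and $h\in G$, equation \eqref{eq:cocycle} also gives $\eps_{h\alpha}(g)=\eps_\alpha(gh)$. Hence
\begin{equation}\label{eq:conj}
\alpha^{-1}h\alpha\in G\quad\Longleftrightarrow\quad\eps_\alpha(gh)=\eps_\alpha(g)\ \text{ for all }g\in G.
\end{equation}

\begin{lemma}\label{lem:twist}
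The twists of $\Gamma$ at $s$ are precisely the elements of $A_1$ that normalize $G^+$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:plus}(c), the twists at $s$ are the elements $\alpha\in A_1$ whose pattern is constant on the cosets of $G^+$. By \eqref{eq:conj}, this says that $\alpha^{-1}G^+\alpha\leq G$. As $\alpha^{-1}G^+\alpha$ lies in $A^+$, this is equivalent to $\alpha^{-1}G^+\alpha=G^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
A GRR has no nontrivial twist and satisfies $\Aut(G,S)=1$. Conversely, suppose that $\Gamma$ is not a GRR. Then Hypothesis~\ref{hyp} holds, and we use the notation above.

(a) Since $G^+=G(s)$, Theorem~\ref{T1} applies, so $R=\Ot(G^+)$ is normal in $A^+$ and $A^+/R$ is a $2$-group. Its subgroup $G^+/R$ is proper because $A_1\neq1$. Hence $\N_{A^+}(G^+)>G^+$. As $A^+=A_1G^+$, some nontrivial element of $A_1$ normalizes $G^+$. By Lemma~\ref{lem:twist} it is a twist.

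(b) The dihedral group $G/G^+\cong A/A^+$ has no quotient $\Di_{2p}$, so it is a $2$-group. Thus $\Ot(G)=\Ot(G^+)$ and $\Ot(A)=\Ot(A^+)$, and Theorem~\ref{T1} gives $\Ot(G)=\Ot(A)$. So $G/\Ot(G)$ is a proper subgroup of the $2$-group $A/\Ot(G)$. Therefore $\N_A(G)>G$, and $\Aut(G,S)\neq1$ by \eqref{eq:norm}.
\end{proof}

\begin{remark}\label{rem:code}
Few patterns need to be tested in Theorem~\ref{T2}(a). Put $D=G/G^+$. A nontrivial twist interchanges two neighbours at some vertex, so it is a twist at the mate $s$ of $1$. Twists stabilize each coset of $G^+$ by Lemma~\ref{lem:orbits}. So, by \eqref{eq:cocycle}, the map $\alpha\mapsto\eps_\alpha$ embeds the group of twists in the additive group of functions $D\to\F_2$. Its image is the set of patterns of elements of $\N_A(G^+)$. This set is invariant under translation by $D$, since $\eps_{h\alpha}(g)=\eps_\alpha(gh)$. It is therefore a submodule of the regular module $\F_2D$, and it suffices to test one nonzero pattern from each minimal submodule. If $D$ is a $2$-group, the constant functions form the only minimal submodule, so a nontrivial twist exists only if $\Aut(G,S)\neq1$.
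\end{remark}

\begin{remark}
For a Cayley graph satisfying the assumptions of Theorem~\ref{T1}, every automorphism normalizes $R$. By \eqref{eq:conj} its pattern is a function on $G/R$. Since an element of $A_1$ is determined by its pattern, $|A_1|\leq2^{|G:R|}$, however large $R$ may be.
\end{remark}

\section{Groups with no subgroup of index two}\label{sec:simple}

\subsection{Normality}

For arc-transitive graphs we use the classification of Li and Lu, through the following consequence of \cite[Theorem 1.1 and Table 1]{Li2009}.

\begin{lemma}\label{lem:LL}
Let $\Sigma$ be a connected arc-transitive cubic Cayley graph of a group $X$, and suppose that $X$ contains no nontrivial normal subgroup of $\Aut(\Sigma)$. Then either $X$ has a subgroup of index two, or $X\cong\Alt(47)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\Gamma=\Cay(G,S)$ and $A=\Aut(\Gamma)$, and suppose that $G$ is not normal in $A$.

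First let $\Gamma$ be arc-transitive, and let $K$ be the core of $G$ in $A$. Then $K$ has $|G:K|\geq3$ orbits. By \cite{Lorimer1984}, the quotient graph $\Sigma$ of $\Gamma$ by these orbits is connected and cubic, and $A/K$ acts on it faithfully and arc-transitively. The subgroup $G/K$ is regular on $\Sigma$. It is core-free in $A/K$, and hence in $\Aut(\Sigma)$. Lemma~\ref{lem:LL} now contradicts the assumptions on $G$.

So $\Gamma$ is not arc-transitive, and Hypothesis~\ref{hyp} holds. The dihedral group $G/G^+$ has no subgroup of index two, so $G^+=G$ and $\Ot(G^+)=G$. The set $S$ consists either of three involutions or of an involution and a pair of mutually inverse elements. Every quotient of $G$ of odd order is therefore cyclic, and in particular $\Fr_{21}$ is not a quotient. So $G$ has no exceptional quotient, and $G$ is normal in $A$ by Theorem~\ref{T1}. This is a contradiction. The formula for $A$ follows from \eqref{eq:norm}.
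\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Let $G=T^k$, and let $\mathcal{O}$ be the set of $d$ orbits in the statement. By a theorem of Hall \cite{Hall1936}, a pair $(x,y)$ with $y^2=1$ generates $G$ if and only if its $k$ coordinate pairs lie in $k$ distinct members of $\mathcal{O}$. Since $\Aut(G)=\Aut(T)\wr\Sym(k)$, two such pairs are equivalent under $\Aut(G)$ exactly when they give the same $k$-subset of $\mathcal{O}$.

For such a pair, $x$ is not an involution, as $G$ is not dihedral. Let $S=\{x,x^{-1},y\}$, and let $\iota$ be the permutation of $\mathcal{O}$ induced by inverting the first entry of a pair. Then $\Aut(G,S)\neq1$ if and only if the corresponding $k$-subset is $\iota$-invariant. By \cite[Theorem 1.1]{Leemans2017}, $\iota\neq1$. So a non-invariant $k$-subset exists if and only if $k<d$. Since a cubic GRR is connected, the result follows from Theorem~\ref{T3}.
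\end{proof}

\subsection{Simple groups}

The following proposition is the remaining ingredient of Theorem~\ref{T4}.

\begin{prop}\label{prop:simple}
Let $\Gamma=\Cay(G,S)$ be a connected cubic Cayley graph of a non-abelian simple group, and suppose that $\Gamma$ is neither normal nor arc-transitive. Then $G\cong\Alt(n-1)$ for some $n=2^m$ with $m\geq4$, and $\Aut(\Gamma)\cong\Alt(n)\rtimes\Aut(G,S)$ with $|\Aut(G,S)|\leq2$.
\end{prop}

\begin{proof}
Hypothesis~\ref{hyp} holds. By Lemma~\ref{lem:plus}(a) the group $A/A^+$ is a dihedral quotient of $G$, so $A^+=A$. Let $H=\N_A(G)$. The group $\Aut(G,S)$ acts faithfully and intransitively on $S$, so $|H:G|=|\Aut(G,S)|\leq2$ and $G=\Ot(H)$. Choose $M\leq A$ containing $H$ as a maximal subgroup, and apply Proposition~\ref{prop:prim}. In case (a), $H=H^+$ would be normal in $M$, and so would $G$, contrary to $M>H$. Hence case (b) holds, with $\ov{G}=E^k$. As $G$ is non-abelian simple, $k=1$, $G\cap K=1$, and $G\cong\Alt(n-1)$ with $n=2^m\geq8$.

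In particular $|K|\leq2$. The preimage $B$ in $M$ of the socle of $\ov{M}$ is thus a central extension of $\Alt(n)$ by $K$. It contains $G$, which maps isomorphically onto a point stabilizer. In the nonsplit double cover of $\Alt(n)$, a product of two disjoint transpositions lifts only to elements of order $4$. So $B$ is not that cover, and $B=K\times T$ with $T\cong\Alt(n)$. Since $G$ is perfect, $G\leq T$.

The group $T$ is vertex-transitive, simple and not exceptional. Theorem~\ref{T1}, applied to $T$, shows that $T$ is normal in $A$. The subgroups of index $n$ in $T$ are the point stabilizers, and they are all conjugate. By the Frattini argument, $A=TH$. Also $T\cap H=\N_T(G)=G$, so $A=T\rtimes\Aut(G,S)$.

It remains to exclude $n=8$. In that case the stabilizer $P$ in $T=\Alt(8)$ of a vertex of $\Gamma$ is a complement to $G=\Alt(7)$, so it is regular on the eight points. By Lemma~\ref{lem:shift} it is generated by involutions, whence $P\cong\Cy_2^3$ or $\Di_8$. By Lemma~\ref{lem:xy}, $T=\langle P,x,y\rangle$, where $x$ normalizes $P$ and $y$ normalizes a subgroup $Q$ of index two in $P$.

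\smallskip
Case 1: $P\cong\Cy_2^3$. Then $\N_{\Sym(8)}(P)=\AGL_3(2)$. The centralizer of $Q$ in $\Sym(8)$ is isomorphic to $Q\wr\Cy_2$, so $|\N_{\Sym(8)}(Q)|\leq32\cdot6=192$. The normalizer of $Q$ in $\AGL_3(2)$ already has order $8\cdot24=192$. Hence $x,y\in\AGL_3(2)$ and $T\leq\AGL_3(2)$, which is false.

\smallskip
Case 2: $P\cong\Di_8$. Identify the eight points with $P$, so that $\N_{\Sym(8)}(P)=P\rtimes\Aut(P)$. Its subgroup $P\rtimes\Inn(P)$ has index two. It is generated by left and right translations by involutions, which are even permutations. The outer automorphism that interchanges two non-commuting involutions of $P$ fixes exactly two points, so it is a product of three transpositions and is odd. Thus $x\in P\rtimes\Inn(P)$, and $x$ normalizes $Q$. But then $Q$ is normal in the simple group $T$, which is again false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
By \cite{Xu2005,Xu2007}, non-normal arc-transitive examples exist for $G=\Alt(47)$ and for no other simple group. They have automorphism group $\Alt(48)$, so $\Aut(G,S)=1$ by \eqref{eq:norm}. All other examples are covered by Proposition~\ref{prop:simple}, and they exist for every $m\geq4$ by \cite{Chen2018}.
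\end{proof}

\section{Examples}\label{sec:ex}

We first show that each exceptional group is needed. Examples~\ref{ex:F21}--\ref{ex:Am} satisfy Hypothesis~\ref{hyp}, so they are not GRRs. In each of them $\Aut(G,S)=1$ and $|G:G^+|\leq2$, so there is no nontrivial twist by Remark~\ref{rem:code}. Moreover, $G$ has no quotient $\Di_{2p}$, and $R=\Ot(G^+)=\Ot(G)$ is an exceptional group that is not normal in $A$.

\begin{example}[$R=\Fr_{21}$]\label{ex:F21}
Let $\Gamma$ be the truncation of the Heawood graph $\Sigma$, obtained by replacing each vertex with a triangle. Its vertices are the $42$ arcs of $\Sigma$. As $\Sigma$ has no triangles, $A=\Aut(\Sigma)=\PGL_2(7)$, and $\Gamma$ is not arc-transitive. The subgroup $G=\AGL_1(7)$ is regular on the arcs of $\Sigma$. It is self-normalizing in $A$, so $\Aut(G,S)=1$. The stabilizers of arcs preserve the two parts of $\Sigma$, so $A^+=\PSL_2(7)$ and $G^+=\Fr_{21}$.
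\end{example}

\begin{example}[$R=\Alt(7)$]\label{ex:A7}
Let $X=\Sym(\ZZ/8\ZZ)$, let $G\cong\Sym(7)$ be the stabilizer of $0$, and let $S=\{s,t,u\}$ with
\[
s=(1\,7)(2\,6)(3\,5),\qquad t=(1\,4)(6\,7),\qquad u=(2\,7)(4\,5).
\]
The products $st$, $su$ and $tu$ have orders $10$, $12$ and $3$. The group $\langle S\rangle$ is transitive of prime degree $7$ and contains the transposition $(st)^5$, so it is $G$. The three orders are distinct, so $\Aut(G,S)=1$.

Let $P$ be the regular dihedral subgroup of $X$ generated by $i\mapsto i+2$ and $i\mapsto1-i$. Let $Q\leq P$ be generated by $i\mapsto i+4$ and $i\mapsto1-i$. Then $s\colon i\mapsto-i$ normalizes $P$, and $t$ interchanges the two given generators of $Q$. Also $u$ is the conjugate of $t$ by the element $i\mapsto3-i$ of $P\setminus Q$. Hence $PsP=Ps$ and $PtP=Pt\cup Pu$, so $PS$ is a union of double cosets of $P$. Identify each $g\in G$ with the coset $Pg$. For $x_1,x_2\in X$, the cosets $Px_1$ and $Px_2$ are then adjacent in $\Gamma=\Cay(G,S)$ if and only if $x_2x_1^{-1}\in PS$. Thus $X\leq A$, with vertex stabilizer $P$.

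If $\Gamma$ were arc-transitive, it would be $4$-arc-transitive by Tutte's theorem, since $8$ divides $|A_1|$. As $(tu)^3=1$, every $4$-arc would then lie on a hexagon. So $(st)^2$, which has order $5$, would be a product of two elements of $S$, and it is not. Hence Hypothesis~\ref{hyp} holds. The mate of $1$ is $s$, and $G^+=G(s)=\Alt(7)$ is not normal in $X$.
\end{example}

\begin{example}[$R=\Alt(2^m-1)$ with $m\geq4$]\label{ex:Am}
In the graphs of Chen, Xia and Zhou \cite{Chen2018} we have $G=\Alt(2^m-1)$ and $A=\Alt(2^m)$. The vertex stabilizers have order $2^m$, so these graphs are not arc-transitive. Here $G=G^+$ is self-normalizing in $A$.
\end{example}

The next example shows that the dihedral quotients in Theorem~\ref{T2}(b) must be excluded.

\begin{example}\label{ex:dih}
Let $p$ be an odd prime, and let $G=\langle s,t\rangle\times\langle z\rangle\cong\Di_{2p}\times\Cy_2$, where $s,t,z$ are involutions. Put $S=\{s,t,tz\}$. Then $\Ot(G)=\Cy_p$ has no exceptional quotient. The only commuting pair in $S$ is $\{t,tz\}$, and $st$ and $stz$ have orders $p$ and $2p$, so $\Aut(G,S)=1$. The edge $\{1,t\}$ lies on a $4$-cycle and the edge $\{1,s\}$ does not, so $\Cay(G,S)$ is not arc-transitive. Multiplying the four vertices $1,z,s,sz$ by $z$ and fixing all others gives a nontrivial automorphism with fixed points. So the graph is not a GRR.
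\end{example}

Finally, the normality theorems are special to valency three.

\begin{example}\label{ex:four}
Let $G$ be a non-abelian simple group generated by involutions $h,x,y$ with $hy=yh$. Most simple groups have such generators; see \cite{Mazurov2003} and the references there. The set $S=\{x,hxh,y,hy\}$ has four elements and generates $G$. Let $D=\langle h,x\rangle$, a subgroup of index greater than two. Define $g^\sigma=hg$ for $g\in D$, and $g^\sigma=g$ otherwise.

The edges defined by $x$ and $hxh$ stay within the right cosets of $D$, and $\sigma$ permutes them. The remaining edges join each pair $\{g,hg\}$ completely to the pair $\{yg,hyg\}$, and $\sigma$ stabilizes all these pairs. So $\sigma$ is a nontrivial automorphism of $\Cay(G,S)$ fixing more than half of the vertices. In $G\rtimes\Aut(G,S)$, a nontrivial element with a fixed vertex is conjugate to a group automorphism, and so fixes at most half of the vertices. Hence $\Cay(G,S)$ is not normal.
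\end{example}

\end{document}
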